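\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Verification theorems for the optimal control of stochastic evolution equations via splitting and averaged directional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

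\begin{abstract}
We consider a stochastic evolution equation in a Hilbert space, with controlled drift and with state dependent, possibly degenerate, noise. A splitting argument gives a verification theorem for strong and mild solutions of the Hamilton--Jacobi--Bellman equation. It needs no structure condition, no convergence of approximating gradients and no $D(A^*)$-regularity, and the control operator may be unbounded.

We then dispense with differentiability. For Lipschitz data and a compact control set, the loss incurred by any control is exactly the integral of a quantity built from first order space difference quotients of the value function. This yields a pointwise first order condition which is necessary and sufficient for optimality.
\end{abstract}

\noindent{\bf KEY WORDS AND PHRASES:} Verification theorem; Stochastic optimal control in Hilbert spaces; HJB equations; Splitting; Dini derivatives.

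\medskip
\noindent{\bf 2020 AMS MATH CLASSIFICATION:} 93E20, 49L20, 49K45, 60H15.

\section{Introduction}

This paper aims to determine how much regularity a verification theorem requires when the control acts on the drift of a stochastic evolution equation. We show that the regularity needed to write down the Hamiltonian is enough, and that for Lipschitz data even this can be given up.

A verification theorem usually rests on the \emph{fundamental identity}
\begin{equation}\label{eq:intro}
J(s,x;\alpha)=v(s,x)+\E\int_s^T\big[F_{CV}(t,X_t,\partial_xv(t,X_t);\alpha_t)-F(t,X_t,\partial_xv(t,X_t))\big]\ud t .
\end{equation}
Here $J$ is the cost of the control $\alpha$, $X$ is its trajectory, $v$ solves the Hamilton--Jacobi--Bellman (HJB) equation, $F_{CV}$ is the current value Hamiltonian and $F=\inf_aF_{CV}$. For smooth $v$ this is a consequence of It\^o's formula. Fabbri and Russo \cite[Theorems 3.7 and 4.1]{FR} proved it for strong solutions of class $C^{0,1}$, under two additional hypotheses. First, $\partial_xv$ must be continuous with values in $D(A^*)$, where $A$ is the generator in the state equation. Second, the drift must be the sum of a part which Girsanov's theorem can remove and a part along which the gradients of the approximating solutions converge.

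Our contribution has two parts. In the first (Theorems \ref{th:dec} and \ref{th:ver}) both hypotheses are removed. The function $v$ has to be differentiable only in the directions in which the control acts, the control operator may be unbounded, and the noise may be cylindrical. If the running cost is upper semicontinuous and polynomially bounded below, $v$ is the value function, whether or not an optimal control exists.

In the second part nothing is assumed about derivatives. Let the drift $b$ and the running and terminal costs $l,g$ be Lipschitz in the state, let the control set $\Lambda$ be compact, and let $V$ be the value function. Set
\begin{align}
\partial V(t,x;e)&:=\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\frac{V(t,x+2^{-k}e)-V(t,x)}{2^{-k}},\label{eq:dV}\\
\mathcal E(t,x,a)&:=\sup_{a'\in\Lambda}\Big\{l(t,x,a)-l(t,x,a')-\partial V\big(t,x;b(t,x,a')-b(t,x,a)\big)\Big\}.\label{eq:excess}
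\end{align}
Theorem \ref{th:main} states that every control satisfies
\begin{equation}\label{eq:main}
J(s,x;\alpha)=V(s,x)+\E\int_s^T\mathcal E(t,X_t,\alpha_t)\ud t .
\end{equation}
Where $V(t,\cdot)$ is differentiable, $\mathcal E=F_{CV}-F$. Theorem \ref{th:dini} deduces a necessary and sufficient condition of optimality in terms of ordinary lower Dini derivatives.

\smallskip
The first result comes from a Lie--Trotter splitting. We let the state evolve without control over short intervals and apply the accumulated drift as a jump at the end of each interval. The PDE governs $v$ between the jumps, and the first derivative governs it across them. The second result uses two further arguments. A rearrangement in time of nearly optimal controls shows that at every point some constant control is almost optimal to first order. A law of large numbers across the scales $2^{-k}$ then eliminates the random fluctuations of the difference quotients of $V$.

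\smallskip
We now compare these results with earlier ones; \cite{FGS} surveys the field. The use of Fukushima decompositions for \emph{strong solutions} goes back to Gozzi and Russo \cite{GR1,GR2}. In finite dimension it was extended to coefficients which are irregular in time in \cite{CR}, and to $C^1$ value functions of mean field problems in \cite{BTW}. For \emph{mild solutions}, the work closest to our first part is that of Federico and Gozzi \cite{FG}. They avoid approximating sequences and allow unbounded control operators, for Ornstein--Uhlenbeck dynamics on an infinite horizon. We borrow their framework of $G$-derivatives, but our noise and drift may depend nonlinearly on the state. Other models with unbounded control operators are treated by regularization in \cite{GM,BdF}. The \emph{backward SDE} method \cite{FT} requires the control to act in the range of the noise.

The value function is the unique \emph{viscosity solution} of the HJB equation in wide generality \cite{FGS,TZ}, and there are two kinds of verification results in that setting. Those of \cite{GSZ} and, in infinite dimension, \cite{SW} allow controlled noise. They ask for elements of the second order parabolic superdifferential along the trajectory. Those which use first derivatives only ask for extra regularity: $C^{1,1}$ regularity in \cite{dFSW}, and semiconvexity together with partial $C^1$ regularity in \cite{dFS}, which concerns delay equations on an infinite horizon. Identity \eqref{eq:main} needs none of this. Optimality criteria based on directional derivatives are classical in deterministic control \cite{CF,Sub}. We know of no earlier stochastic version which involves only first order derivatives in space, even in finite dimension.

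Controlled noise is not treated here. In the second part the control operator is bounded. We do not decide whether the average in \eqref{eq:dV} can be replaced by a Dini derivative in \eqref{eq:main} for non-optimal controls.

\smallskip
Section \ref{sec:pre} collects preliminary material. Section \ref{sec:HJB} introduces the control problem and the HJB equation and proves the decomposition theorem. Sections \ref{sec:ver} and \ref{sec:lip} contain the two verification results. Section \ref{sec:ex} gives an explicit example and four counterexamples on the role of the hypotheses.

\section{Preliminary definitions and results}\label{sec:pre}

Let $T>0$ and let $H,K,U$ be real separable Hilbert spaces. A \emph{stochastic basis} is a probability space $(\Omega,\F,\PP)$ with a filtration $(\F_t)$ satisfying the usual conditions and a cylindrical $(\F_t)$-Wiener process $W$ on $U$. We fix one. We write ucp for uniform convergence in probability, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Constants $C$ may change from line to line.

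\begin{Hypothesis}\label{hp:dyn}
The operator $A$ generates a $C_0$-semigroup $S$ on $H$. There are $\kappa\in[0,1/2)$ and $\gamma\in[0,1)$ such that the following hold for $t\in[0,T]$, $r\in(0,T]$ and $x,y\in H$.
\begin{itemize}
\item[(i)] $b_0\colon[0,T]\times H\to H$ is continuous and $|b_0(t,x)-b_0(t,y)|\le C|x-y|$.
\item[(ii)] $\sigma\colon[0,T]\times H\to\mathcal L(U,H)$ is strongly continuous, $\|\sigma(t,x)\|\le C(1+|x|)$, and
\[
\|S(r)\sigma(t,x)\|_2\le Cr^{-\kappa}(1+|x|),\qquad \|S(r)(\sigma(t,x)-\sigma(t,y))\|_2\le Cr^{-\kappa}|x-y|.
\]
\item[(iii)] $G\colon D(G)\subseteq K\to H$ is linear and densely defined, and $S(r)G$ extends to an operator $S_G(r)\in\mathcal L(K,H)$ of norm at most $Cr^{-\gamma}$.
\end{itemize}
\end{Hypothesis}

This hypothesis is always in force. The setting of \cite{FR} is $K=H$, $G=I$, $b_0=0$ and $\kappa=\gamma=0$, with the covariance of the noise included in $\sigma$.

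We use the factorization inequality \cite[Section 5.3]{DPZ}. Let $p>2/(1-2\kappa)$, and let $\Psi,\psi$ be progressively measurable with $\|S(r)\Psi_t\|_2\le r^{-\kappa}\psi_t$. Then the stochastic convolution has a continuous version, and
\begin{equation}\label{eq:fact}
\E\sup_{s\le t\le t_1}\Big|\int_s^tS(t-r)\Psi_r\ud W_r\Big|^p\le C_p\,\E\int_s^{t_1}\psi_r^p\ud r .
\end{equation}

\begin{Lemma}\label{lm:Phi}
For each adapted c\`adl\`ag $H$-valued process $f$ on $[s,T]$, the equation
\[
X_t=f_t+\int_s^tS(t-r)b_0(r,X_r)\ud r+\int_s^tS(t-r)\sigma(r,X_r)\ud W_r
\]
has a unique adapted c\`adl\`ag solution $X=\Phi(f)$. The process $X-f$ is continuous, and $\Phi$ is continuous for ucp convergence.
\end{Lemma}
\begin{proof}
Suppose first that $f,f'$ are bounded. By \eqref{eq:fact}, the contraction principle and Gronwall's lemma give existence, uniqueness and
\[
\E\sup_t|\Phi(f)_t-\Phi(f')_t|^p\le C\,\E\sup_t|f_t-f'_t|^p .
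\]
The same estimate, localized at a stopping time $\tau$, shows that two solutions agree on $[s,\tau)$ when their inputs do. Let $\pi_R$ be the projection onto the ball of radius $R$. The processes $\Phi(\pi_Rf)$ then patch together to the unique solution $\Phi(f)$, which equals $\Phi(\pi_Rf)$ on $\{\sup_t|f_t|<R\}$. If $f^n\to f$ ucp, the estimate gives $\Phi(\pi_Rf^n)\to\Phi(\pi_Rf)$ ucp for every $R$, and we let $R\to\infty$.
\end{proof}

The \emph{uncontrolled process} starting from an $\F_s$-measurable $\xi$ is $Y^{s,\xi}:=\Phi(S(\cdot-s)\xi)$. Two standard facts will be needed.
\begin{itemize}
\item[(F1)] A ucp limit of continuous local martingales starting at zero is a continuous local martingale \cite[Proposition 4.4]{GR2}.
\item[(F2)] If $\zeta_k\to\zeta$ a.s., $\sup_k|\zeta_k|$ is integrable and the $\sigma$-fields $\mathscr G_k$ increase to $\mathscr G$, then $\E[\zeta_k|\mathscr G_k]\to\E[\zeta|\mathscr G]$ a.s.\ \cite{BD}.
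\end{itemize}

\section{The control problem and the HJB equation}\label{sec:HJB}

\subsection{The optimal control problem}

\begin{Hypothesis}\label{hp:ctrl}
$\Lambda$ is a Polish space. The map $b\colon[0,T]\times H\times\Lambda\to K$ is continuous, with
\[
|b(t,x,a)-b(t,y,a)|\le C|x-y|,\qquad |b(t,x,a)|\le C(1+|x|).
\]
The running cost $l\colon[0,T]\times H\times\Lambda\to\R$ is Borel. The terminal cost $g\colon H\to\R$ is continuous with polynomial growth.
\end{Hypothesis}

This hypothesis is also in force from now on. A \emph{control} is a progressively measurable $\Lambda$-valued process $\alpha$. The state equation
\begin{equation}\label{eq:state}
\ud X_t=\big(AX_t+b_0(t,X_t)+Gb(t,X_t,\alpha_t)\big)\ud t+\sigma(t,X_t)\ud W_t,\qquad X_s=\xi,
\end{equation}
is understood in the mild sense. This means that $X=\Phi(f)$, where
\begin{equation}\label{eq:f}
f_t=S(t-s)\xi+\int_s^tS_G(t-r)\beta_r\ud r
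\end{equation}
and $\beta_r=b(r,X_r,\alpha_r)$. The usual fixed point argument, based on \eqref{eq:fact} and H\"older's inequality, gives a unique continuous solution $X^{s,\xi,\alpha}$. For all $p\ge1$ it satisfies
\begin{equation}\label{eq:mom}
\E\big[\sup\nolimits_t|X_t^{s,\xi,\alpha}|^p\,\big|\,\F_s\big]\le C_p(1+|\xi|^p).
\end{equation}
A control is \emph{admissible} at $(s,x)$ if the positive or the negative part of $l(t,X^{s,x,\alpha}_t,\alpha_t)$ is $\ud t\otimes\ud\PP$-integrable. The cost and the value function are
\[
J(s,x;\alpha)=\E\Big[\int_s^Tl(t,X^{s,x,\alpha}_t,\alpha_t)\ud t+g(X^{s,x,\alpha}_T)\Big],\qquad V(s,x)=\inf_{\alpha\text{ admissible}}J(s,x;\alpha).
\]

\subsection{The HJB equation}

For $p\in K$ let $F_{CV}(t,x,p;a)=\langle p,b(t,x,a)\rangle+l(t,x,a)$ and $F(t,x,p)=\inf_{a}F_{CV}(t,x,p;a)$. The HJB equation is
\begin{equation}\label{eq:HJB}
\mathscr L_0v+F(t,x,\nabla^Gv)=0,\qquad v(T,\cdot)=g,
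\end{equation}
where, formally, $\mathscr L_0v=\partial_tv+\langle Ax+b_0,\partial_xv\rangle+\frac12\mathrm{Tr}[\sigma\sigma^*\partial^2_{xx}v]$ and $\nabla^Gv=G^*\partial_xv$.

\begin{Definition}
A continuous function $u$ on $[0,T)\times H$ belongs to $C^{0,G}$ if there is a map $\nabla^Gu\colon[0,T)\times H\to K$ such that $(t,x,k)\mapsto\langle\nabla^Gu(t,x),k\rangle$ is continuous and
\[
\frac{\ud}{\ud\theta}u(t,x+\theta Gk)\Big|_{\theta=0}=\langle\nabla^Gu(t,x),k\rangle,\qquad k\in D(G).
\]
\end{Definition}

Continuity at the points $(t,x,0)$ shows that $\nabla^Gu$ is bounded on a neighbourhood of every compact subset of $[0,T)\times H$.

\begin{Definition}
Let $u,h$ be continuous on $[0,T)\times H$. We say that $\mathscr L_0u=h$ {\bf in the martingale sense} if, on every stochastic basis and for every $(s,x)$, the process $u(t,Y^{s,x}_t)-\int_s^th(r,Y^{s,x}_r)\ud r$ is a local martingale on $[s,T)$.

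A {\bf martingale solution} of \eqref{eq:HJB} is a function $v\in C([0,T]\times H)\cap C^{0,G}$ with $v(T,\cdot)=g$, such that $h:=-F(\cdot,\cdot,\nabla^Gv)$ is finite and continuous on $[0,T)\times H$ and $\mathscr L_0v=h$ in the martingale sense.
\end{Definition}

\begin{Proposition}\label{pr:sol}
Let $u,h$ be continuous on $[0,T)\times H$. Then $\mathscr L_0u=h$ in the martingale sense in each of the following cases.
\begin{itemize}
\item[(i)] (Strong solutions.) We are in the setting of \cite{FR}, and there are $u_n\in C^{1,2}$ with $\partial_xu_n\in C([0,T]\times H;D(A^*))$ such that $u_n\to u$ and $\mathscr L_0u_n\to h$ uniformly on compact sets.
\item[(ii)] (Mild solutions.) For all $(s,x)$ we have $u(s,x)=\E[g(Y^{s,x}_T)-\int_s^Th(r,Y_r^{s,x})\ud r]$, with absolutely convergent integrals.
\end{itemize}
\end{Proposition}
\begin{proof}
Write $Y=Y^{s,x}$. In case (i), It\^o's formula \cite[Corollary 4.10]{FR0} shows that $u_n(t,Y_t)-\int_s^t\mathscr L_0u_n(r,Y_r)\ud r$ is a local martingale. Each path of $Y$ has compact range, so these processes converge a.s., locally uniformly on $[s,T)$, and (F1) applies. In case (ii), the law of $Y$ does not depend on the basis, and the Markov property gives
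\[
u(t,Y_t)-\int_s^th(r,Y_r)\ud r=\E\Big[g(Y_T)-\int_s^Th(r,Y_r)\ud r\,\Big|\,\F_t\Big].\qedhere
\]
\end{proof}

\subsection{Decomposition along an arbitrary drift}

\begin{Theorem}\label{th:dec}
Let $u\in C^{0,G}$ satisfy $\mathscr L_0u=h$ in the martingale sense, with $h$ continuous. Let $\beta$ be a progressively measurable $K$-valued process with $\int_s^T|\beta_r|^m\ud r<\infty$ a.s.\ for some $m>1/(1-\gamma)$. Let $X=\Phi(f)$, with $f$ given by \eqref{eq:f} and $\xi=x\in H$. Then
\[
M_t:=u(t,X_t)-u(s,x)-\int_s^t\big(h(r,X_r)+\langle\nabla^Gu(r,X_r),\beta_r\rangle\big)\ud r
\]
is a continuous local martingale on $[s,T)$. If $K=H$ and $G=I$, then
\[
M_t=\int_s^t\langle\sigma(r,X_r)^*\nabla^Gu(r,X_r),\ud W_r\rangle .
\]
\end{Theorem}
\begin{proof}
We work on $[s,T_0]$ with $T_0<T$.

\emph{Step 1: random initial data.} If $\xi$ is $\F_{t_0}$-measurable, then
\[
u(t,Y^{t_0,\xi}_t)-u(t_0,\xi)-\int_{t_0}^th(r,Y_r^{t_0,\xi})\ud r
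\]
is a local martingale. This is clear if $\xi$ takes finitely many values. The general case follows by approximation, using Lemma \ref{lm:Phi}, the continuity of $u$ and $h$, and (F1).

\emph{Step 2: splitting.} Suppose that $\beta$ takes values in a finite dimensional subspace of $D(G)$. Put $t_i=s+i(T_0-s)/n$ and
\[
k_i=\int_{t_{i-1}}^{t_i}\beta_r\ud r,\qquad f^n_t=S(t-s)x+\sum_{s<t_i\le t}S(t-t_i)Gk_i,\qquad X^n=\Phi(f^n).
\]
Almost surely,
\[
\sup_t|f^n_t-f_t|\le C\max_i\int_{t_{i-1}}^{t_i}|G\beta_r|\ud r+C\int_s^{T_0}\sup_{\tau\le T/n}|(S(\tau)-I)G\beta_r|\ud r\longrightarrow0 .
\]
Hence $X^n\to X$ ucp. Passing to a subsequence, we assume that the convergence is a.s.\ uniform.

On $[t_i,t_{i+1})$ the process $X^n$ is the uncontrolled process started from $(t_i,X^n_{t_i})$. Its jump at $t_i$ is $Gk_i$. By Step 1,
\[
M^n_t:=u(t,X^n_t)-u(s,x)-\int_s^th(r,X^n_r)\ud r-\sum_{s<t_i\le t}\big[u(t_i,X^n_{t_i})-u(t_i,X^n_{t_i-})\big]
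\]
is a continuous local martingale. The last sum equals
\[
\sum_{s<t_i\le t}\int_{t_{i-1}}^{t_i}\int_0^1\big\langle\nabla^Gu(t_i,X^n_{t_i-}+\theta Gk_i),\beta_r\big\rangle\ud\theta\ud r .
\]
The distance between $(t_i,X^n_{t_i-}+\theta Gk_i)$ and $(r,X_r)$ tends to zero, uniformly in $i$, $\theta$ and $r\in[t_{i-1},t_i]$. By dominated convergence the sum tends to $\int_s^t\langle\nabla^Gu(r,X_r),\beta_r\rangle\ud r$, a.s.\ uniformly in $t$. Thus $M^n\to M$ ucp, and (F1) applies.

\emph{Step 3: general $\beta$.} Take an orthonormal basis of $K$ contained in $D(G)$, and let $\beta^n$ be the projection of $\beta$ onto the span of its first $n$ elements. Then $\beta^n\to\beta$ pointwise and a.s.\ in $L^m(s,T;K)$. By H\"older's inequality the corresponding processes \eqref{eq:f} converge a.s.\ uniformly, so the corresponding solutions converge ucp to $X$. Dominated convergence along a subsequence, Step 2 and (F1) prove the first assertion.

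\emph{Step 4: the martingale part.} Let $G=I$, so that we may take $\gamma=0$. Denote by $\widehat M$ the stochastic integral in the statement. Let $N$ be $M-\widehat M$, stopped before $T_0$ in such a way that $\langle N\rangle$ is bounded. By the Kunita--Watanabe decomposition there is a progressively measurable $U$-valued process $\vartheta$ such that $\int_s^T|\vartheta_r|^2\ud r\le\langle N\rangle_T$ and the covariation of $N$ with $\langle W,w\rangle$ is $\int_s^\cdot\langle\vartheta_r,w\rangle\ud r$ for all $w\in U$.

Define $\ud\mathbb Q=\exp(N_T-\frac12\langle N\rangle_T)\ud\PP$. Under $\mathbb Q$, the process $W-\int_s^\cdot\vartheta_r\ud r$ is a cylindrical Wiener process. With this noise, $X$ solves the same equation with $\beta+\sigma(\cdot,X)\vartheta$ in place of $\beta$. The first assertion, with exponent $m\wedge2$, shows that
\[
M-\int_s^\cdot\langle\nabla^Gu(r,X_r),\sigma(r,X_r)\vartheta_r\rangle\ud r=M-\langle\widehat M,N\rangle
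\]
is a $\mathbb Q$-local martingale. So is $M-\langle M,N\rangle$, by Girsanov's theorem. Their difference has finite variation and therefore vanishes. Hence $\langle N\rangle=\langle M-\widehat M,N\rangle=0$, and $M=\widehat M$.
\end{proof}

\section{Verification theorem for differentiable solutions}\label{sec:ver}

For a martingale solution $v$ we put
\[
\mathcal E_v(t,x,a):=F_{CV}(t,x,\nabla^Gv(t,x);a)-F(t,x,\nabla^Gv(t,x))\ge0 .
\]

\begin{Theorem}\label{th:ver}
Let $v$ be a martingale solution of \eqref{eq:HJB} with $|v(t,x)|\le C(1+|x|^m)$ for some $m$.
\begin{itemize}
\item[(i)] For every $(s,x)$ and every admissible $\alpha$, with $X=X^{s,x,\alpha}$,
\begin{equation}\label{eq:fund}
J(s,x;\alpha)=v(s,x)+\E\int_s^T\mathcal E_v(t,X_t,\alpha_t)\ud t .
\end{equation}
In particular $v\le V$. If $\mathcal E_v(t,X_t,\alpha_t)=0$ $\ud t\otimes\ud\PP$-a.e., then $\alpha$ is optimal and $v(s,x)=V(s,x)$.
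\item[(ii)] Suppose in addition that $l\ge-C(1+|x|^m)$ and that $l(\cdot,\cdot,a)$ is upper semicontinuous for every $a$. Then $v=V$, and the condition in (i) is also necessary for optimality.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Apply Theorem \ref{th:dec} with $\beta_r=b(r,X_r,\alpha_r)$ and $h=-F(\cdot,\cdot,\nabla^Gv)$. Let $\tau_n$ be the minimum of $T-1/n$ and the first time at which
\[
|M_t|+\int_s^t\big(|h(r,X_r)|+|\langle\nabla^Gv(r,X_r),\beta_r\rangle|\big)\ud r
\]
reaches $n$. Then $\tau_n\uparrow T$ and $\E M_{\tau_n}=0$. Since $\mathcal E_v=l+h+\langle\nabla^Gv,b\rangle$, we get
\[
\E\,v(\tau_n,X_{\tau_n})+\E\int_s^{\tau_n}l(t,X_t,\alpha_t)\ud t=v(s,x)+\E\int_s^{\tau_n}\mathcal E_v(t,X_t,\alpha_t)\ud t .
\]
The first term tends to $\E g(X_T)$ by \eqref{eq:mom}. Monotone convergence applies to $l^+$, $l^-$ and $\mathcal E_v$. By admissibility we obtain \eqref{eq:fund}.

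(ii) Every control is now admissible. Given $\delta>0$, we construct one along which $\mathcal E_v<\delta$. The construction is a sample-and-hold feedback in the spirit of \cite{KS}.

The sets $O_a=\{(t,x):t<T,\ \mathcal E_v(t,x,a)<\delta\}$ are open in $[0,T]\times H$ and cover $[0,T)\times H$. Extract a countable subcover $(O_{a_j})$. Let $d_j(z)$ be the distance from $z$ to the complement of $O_{a_j}$ in $[0,T]\times H$, and let $\rho=\sup_jd_j$. The function $\rho$ is $1$-Lipschitz, and $0<\rho(t,x)\le T-t$ for $t<T$. Let $j(z)$ be the first index with $d_j(z)>\rho(z)/2$.

Write $Z_t=(t,X_t)$ and $\tau_0=s$. From time $\tau_k$ we use the constant control $a_{j(Z_{\tau_k})}$, until the first time $\tau_{k+1}$ at which $|Z_t-Z_{\tau_k}|=\rho(Z_{\tau_k})/2$. Then $\tau_{k+1}<T$, and $\mathcal E_v(t,X_t,\alpha_t)<\delta$ on $[\tau_k,\tau_{k+1})$. After $\tau_\infty=\lim_k\tau_k$ we use $a_1$.

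This defines a control, and its trajectory is continuous on $[s,T]$. Therefore
\[
\rho(Z_{\tau_\infty})=\lim_k2|Z_{\tau_{k+1}}-Z_{\tau_k}|=0,
\]
which forces $\tau_\infty=T$. By \eqref{eq:fund}, $V(s,x)\le v(s,x)+\delta T$. Hence $v=V$, and necessity follows from \eqref{eq:fund}.
\end{proof}

\begin{Remark}
By Proposition \ref{pr:sol}, Theorems \ref{th:dec} and \ref{th:ver} contain Theorems 3.7 and 4.1 of \cite{FR}. The polynomial bound on $\partial_xv$ assumed there implies our bound on $v$. Here the gradient is subject to no growth condition and may blow up as $t\uparrow T$.
\end{Remark}

\section{Verification without differentiability}\label{sec:lip}

Throughout this section we also assume the following.

\begin{Hypothesis}\label{hp:lip}
$K=H$, $G=I$ and $b_0=0$. The function $l$ is continuous and $|l(t,x,a)|\le C(1+|x|)$. Both $l$ and $g$ are Lipschitz in $x$, uniformly in the other variables. For each $x$, the maps $b(\cdot,x,a)$ and $l(\cdot,x,a)$ are continuous in time uniformly in $a$.
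\end{Hypothesis}

The last requirement is automatic when $\Lambda$ is compact, and $b_0$ can always be included in $b$. All controls are now admissible. We put $\nu=1/2-\kappa$ and fix a dense sequence $(a_i)$ in $\Lambda$. By \eqref{eq:fact} and \eqref{eq:mom},
\begin{equation}\label{eq:small}
\lim_{\delta\downarrow0}\ \sup_{t,\alpha}\ \E\sup_{t\le r\le(t+\delta)\wedge T}|X_r^{t,x,\alpha}-x|^2=0\qquad\text{for every }x\in H.
\end{equation}

\subsection{Dynamic programming}

\begin{Lemma}\label{lm:comp}
Let $Z=X^{t,\xi,\alpha}$ and $Z'=X^{t,\xi',\alpha'}$, with $\xi,\xi'$ square integrable and $\F_t$-measurable, and let $t+\delta\le T$. Put
\[
c_r=b(r,Z_r,\alpha'_r)-b(r,Z_r,\alpha_r),\qquad d^2=\E\Big[\Big(|\xi'-\xi|+\int_t^{t+\delta}|c_r|\ud r\Big)^2\Big|\F_t\Big].
\]
Then $\E[|Z'_r-Z_r|^2|\F_t]\le Cd^2$ for $r\in[t,t+\delta]$, and
\[
\E\Big[\Big|Z'_{t+\delta}-Z_{t+\delta}-S(\delta)(\xi'-\xi)-\int_t^{t+\delta}S(t+\delta-r)c_r\ud r\Big|^2\Big|\F_t\Big]\le C\delta^{2\nu}d^2 .
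\]
\end{Lemma}
\begin{proof}
The difference $Z'_r-Z_r-S(r-t)(\xi'-\xi)-\int_t^rS(r-u)c_u\ud u$ equals
\[
\int_t^rS(r-u)\big[b(u,Z'_u,\alpha'_u)-b(u,Z_u,\alpha'_u)\big]\ud u+\int_t^rS(r-u)\big[\sigma(u,Z'_u)-\sigma(u,Z_u)\big]\ud W_u .
\]
Fix $B\in\F_t$ and let $y(r)=\E[\one_B|Z'_r-Z_r|^2]$. By It\^o's isometry, the second moment of this difference on $B$ is at most $C\int_t^r(r-u)^{-2\kappa}y(u)\ud u$. The singular Gronwall lemma gives $y\le C\,\E[\one_Bd^2]$, and both claims follow.
\end{proof}

The next lemma is a form of Bellman's principle. We include the classical discretization proof (cf.\ \cite[Chapter 3]{Kr}) because our filtration is arbitrary.

\begin{Lemma}\label{lm:dpp}
$V$ is continuous, and Lipschitz in $x$ with a constant $L$ independent of $t$. For $Z=X^{t,\xi,\alpha}$ with $\xi$ square integrable, put $N^Z_r=V(r,Z_r)+\int_t^rl(u,Z_u,\alpha_u)\ud u$. Then
\begin{equation}\label{eq:sub}
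0\le\E[N^Z_{r'}-N^Z_r|\F_r]\le C(r'-r)(1+|Z_r|),\qquad t\le r\le r'\le T .
\end{equation}
For every $\zeta>0$ there is a control with $\E[N^Z_T-N^Z_t]\le\zeta$. We call it {\bf $\zeta$-optimal} from $(t,\xi)$.
\end{Lemma}
\begin{proof}
By Lemma \ref{lm:comp} and \eqref{eq:small}, $J(t,x;\alpha)$ is Lipschitz in $x$ and continuous in $t$, uniformly in $\alpha$. This gives the regularity of $V$.

Let $j(t,\xi;\alpha)$ be the conditional expectation of the total cost given $\F_t$. Consider the grid $t_i=t+i2^{-n}(T-t)$. Let $\mathcal U_n$ be the set of controls which are constant on each $[t_i,t_{i+1})$ and take values in $\{a_1,\dots,a_n\}$. Define $w^n_{2^n}=g$ and
\[
w^n_i(x)=\min_{a\in\{a_1,\dots,a_n\}}\E\Big[\int_{t_i}^{t_{i+1}}l(r,X_r^{t_i,x,a},a)\ud r+w^n_{i+1}(X^{t_i,x,a}_{t_{i+1}})\Big].
\]
The Markov property for constant controls and backward induction give $j(t,\xi;\alpha)\ge w_0^n(\xi)$ on $\mathcal U_n$, with equality for the minimizing feedback. The sets $\mathcal U_n$ increase, and their union is dense among all controls for convergence in $\ud t\otimes\ud\PP$-measure. By Lemma \ref{lm:comp}, $\alpha\mapsto j(t,\xi;\alpha)\in L^1$ is continuous for this convergence. Hence $w^n_0\downarrow V(t,\cdot)$. It follows that $j(t,\xi;\alpha)\ge V(t,\xi)$ for all $\alpha$, and that $\zeta$-optimal controls exist.

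To get the lower bound in \eqref{eq:sub}, apply $j\ge V$ at $(r,Z_r)$ to the control which follows $\alpha$ until $r'$ and is then $\zeta$-optimal from $(r',Z_{r'})$, and let $\zeta\to0$. For the upper bound, let $Z'$ be a $\zeta$-optimal trajectory from $(r,Z_r)$. By Lemma \ref{lm:comp}, the conditional means of the increments of $N^Z$ and $N^{Z'}$ over $[r,r']$ differ by at most $C(r'-r)(1+|Z_r|)$. The one for $N^{Z'}$ is nonnegative and has expectation at most $\zeta$. Let $\zeta\to0$.
\end{proof}

\subsection{The regret of constant controls}

For $t+\eps\le T$, the \emph{regret} per unit time of holding the control $a$ on $[t,t+\eps]$ is
\[
Q_\eps(t,x,a):=\frac1\eps\Big(\E\Big[\int_t^{t+\eps}l(r,X_r^{t,x,a},a)\ud r+V(t+\eps,X^{t,x,a}_{t+\eps})\Big]-V(t,x)\Big).
\]
By \eqref{eq:sub}, $0\le Q_\eps\le C(1+|x|)$. For fixed $\eps$ and $a$, the function $Q_\eps$ is continuous in $t$ and Lipschitz in $x$, by Lemma \ref{lm:comp} and \eqref{eq:small}.

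\begin{Lemma}\label{lm:regret}
If $\Lambda$ is compact, then $\inf_i\limsup_{k\to\infty}Q_{2^{-k}}(t,x,a_i)=0$ for all $t<T$ and $x\in H$.
\end{Lemma}
\begin{proof}
Fix $(t,x)$ and write $\bar b=b(t,x,\cdot)$ and $\bar l=l(t,x,\cdot)$. Given $\theta>0$, choose $q$ and a Borel partition $\Lambda_1,\dots,\Lambda_q$ of $\Lambda$ such that $|\bar b-\bar b(a_j)|+|\bar l-\bar l(a_j)|\le\theta$ on $\Lambda_j$. For $\delta\le T-t$ put
\[
\omega(\delta)=\delta^\nu+\sup_\alpha\E\sup_{r,u,a}\big(|S(u)b(r,X_r^{t,x,\alpha},a)-\bar b(a)|+|l(r,X_r^{t,x,\alpha},a)-\bar l(a)|\big),
\]
where $r\in[t,t+\delta]$, $u\in[0,\delta]$ and $a\in\Lambda$. Since $\bar b(\Lambda)$ is compact, \eqref{eq:small} gives $\omega(\delta)\to0$ as $\delta\to0$.

\emph{Step 1: a rearrangement.} Let $\alpha$ be $\zeta$-optimal from $(t,x)$, with trajectory $Z$. Let $t\le t'<t'+\eps\le t+\delta$, $B\in\F_{t'}$ and $j\le q$. Put $\Theta(r)=\int_{t'+\eps}^r\one_{\{\alpha_u\in\Lambda_j\}}\ud u$. We claim that
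\begin{equation}\label{eq:swap}
\E[\one_BQ_\eps(t',Z_{t'},a_j)]\le C_0\Big(\theta\,\PP(B)+\PP\big(B\cap\{\Theta(t+\delta)<\eps\}\big)+\omega(\delta)\Big)+\frac\zeta\eps,
\end{equation}
where $C_0$ depends only on $(t,x)$ and the data.

Let $I=\{r\in[t'+\eps,t+\delta]:\alpha_r\in\Lambda_j,\ \Theta(r)<\eps\}$. On $B$, define
\[
\alpha'_r=a_j\ \text{ for }r\in[t',t'+\eps),\qquad \alpha'_r=\alpha_{t'+\Theta(r)}\ \text{ for }r\in I .
\]
Set $\alpha'=\alpha$ everywhere else. So $\alpha'$ uses $a_j$ at once, and replays the skipped piece of $\alpha$ at the later times when $\alpha$ lies in $\Lambda_j$. It is progressively measurable because $t'+\Theta(r)\le r$ on $I$. It differs from $\alpha$ on a set of times of measure at most $2\eps$.

Let $\varphi$ be $\bar b$ or $\bar l$. On $B\cap\{\Theta(t+\delta)\ge\eps\}$, the map $\Theta$ sends Lebesgue measure on $I$ to Lebesgue measure on $[0,\eps)$. Therefore
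\[
\int_t^{t+\delta}\big(\varphi(\alpha'_r)-\varphi(\alpha_r)\big)\ud r=\int_I\big(\varphi(a_j)-\varphi(\alpha_r)\big)\ud r,
\]
which has norm at most $\theta\eps$. On the rest of $B$ the left-hand side has norm at most $C\eps$, and outside $B$ it vanishes.

Let $Z'=X^{t,x,\alpha'}$. Lemma \ref{lm:comp} applies with $d\le C\eps$. Replacing $S(t+\delta-r)b(r,Z_r,\cdot)$ by $\bar b$ and $l(r,Z_r,\cdot)$ by $\bar l$, at the times where the controls differ, costs at most $C\eps\omega(\delta)$ in $L^1$. Since $V$ and $l$ are Lipschitz in $x$, we obtain
\[
\E N^{Z'}_{t+\delta}-\E N^Z_{t+\delta}\le C_0\eps\Big(\theta\,\PP(B)+\PP\big(B\cap\{\Theta(t+\delta)<\eps\}\big)+\omega(\delta)\Big).
\]
Now $\E N^Z_{t+\delta}\le V(t,x)+\zeta$. On the other hand, \eqref{eq:sub} and the Markov property give
\[
\E N^{Z'}_{t+\delta}\ge V(t,x)+\E\big[\one_B(N^{Z'}_{t'+\eps}-N^{Z'}_{t'})\big]=V(t,x)+\eps\,\E[\one_BQ_\eps(t',Z_{t'},a_j)].
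\]
This proves \eqref{eq:swap}.

\emph{Step 2: a counting argument.} Suppose that $\limsup_kQ_{2^{-k}}(t,x,a_i)>c>0$ for all $i$. Choose $\theta$ with $C_0\theta\le c/8$; this determines $q$. Then choose $\delta$ with $C_0q\,\omega(\delta)\le c/8$, and put $\tau_0=\delta$.

Given $\tau_{m-1}$, choose for each $j\le q$ a number $\eps_{m,j}\in(0,\tau_{m-1}/(4q)]$ with $Q_{\eps_{m,j}}(t,x,a_j)>c$. By \eqref{eq:small} and the continuity of $Q_\eps$, we can then choose $\tau_m\in(0,\tau_{m-1}/(4q)]$ so small that, for every control $\alpha$,
\[
\E\max_{j\le q}\big|Q_{\eps_{m,j}}(t+\tau_m,X^{t,x,\alpha}_{t+\tau_m},a_j)-Q_{\eps_{m,j}}(t,x,a_j)\big|\le c/4 .
\]
Fix an integer $\bar m>4C_0q/c$. Take $\zeta>0$ with $\zeta\sum_j\eps_{m,j}^{-1}\le c/4$ for $1\le m\le\bar m$, and let $\alpha$ be $\zeta$-optimal.

Let $j_m$ be the first index $j$ such that $\alpha$ spends a time at least $\tau_m/q$ in $\Lambda_j$ during $[t,t+\tau_m]$. We apply \eqref{eq:swap} with $t'=t+\tau_m$, $\eps=\eps_{m,j}$ and $B=\{j_m=j\}$. If $j\in\{j_0,\dots,j_{m-1}\}$, then
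\[
\Theta(t+\delta)\ge\tau_{m-1}/q-\tau_m-\eps_{m,j}\ge\eps_{m,j}.
\]
Summing over $j$ therefore gives
\[
\tfrac34c\le\tfrac12c+C_0\,\PP\big(j_m\notin\{j_0,\dots,j_{m-1}\}\big),\qquad1\le m\le\bar m .
\]
Along each path a new index can appear at most $q$ times. Summing over $m$ we get $\bar m\,c/(4C_0)\le q$, a contradiction.
\end{proof}

\subsection{The fundamental identity}

Let $\partial V$ and $\mathcal E$ be defined by \eqref{eq:dV} and \eqref{eq:excess}. The map $\partial V(t,x;\cdot)$ is $L$-Lipschitz and vanishes at $0$. Hence $\mathcal E\ge0$, the supremum in \eqref{eq:excess} can be taken over $(a_i)$, and $\mathcal E$ is Borel.

\begin{Theorem}\label{th:main}
Let $\alpha$ be any control and let $X=X^{s,x,\alpha}$. Then
\[
J(s,x;\alpha)\ge V(s,x)+\E\int_s^T\mathcal E(t,X_t,\alpha_t)\ud t .
\]
Equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $\Lambda$ is compact;
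\item[(b)] $V(t,\cdot)$ is Fr\'echet differentiable at $X_t$, $\ud t\otimes\ud\PP$-a.e.
\end{itemize}
\end{Theorem}
\begin{proof}
Write $N=N^X$. Summing \eqref{eq:sub} over fine partitions shows that both $N$ and $C\int_s^\cdot(1+|X_r|)\ud r-N$ are continuous submartingales. By the Doob--Meyer theorem there is a predictable $\eta$, with $0\le\eta_t\le C(1+|X_t|)$, such that $N-\int_s^\cdot\eta_r\ud r$ is a martingale. Thus
\[
J(s,x;\alpha)-V(s,x)=\E\int_s^T\eta_t\ud t .
\]
We shall prove that $\mathcal E(t,X_t,\alpha_t)\le\eta_t$ a.e., with equality in cases (a) and (b).

Put $b_t(a)=b(t,X_t,a)$, $l_t(a)=l(t,X_t,a)$, and
\[
e_t(a)=b_t(a)-b_t(\alpha_t),\qquad\lambda_t(a)=l_t(a)-l_t(\alpha_t).
\]
With $\eps_k=2^{-k}$, define
\[
\Delta^k_t(e)=\frac{V(t,X_t+\eps_ke)-V(t,X_t)}{\eps_k},\qquad\Gamma^k_t(a)=\Delta^k_t(e_t(a))+\lambda_t(a),
\]
and $Q^k_t(a)=Q_{\eps_k}(t-\eps_k,X_{t-\eps_k},a)$, with $Q^k_t=0$ if $t-\eps_k<s$. For fixed $t$ and large $k$ we write $\E_k=\E[\,\cdot\,|\F_{t-\eps_k}]$.

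Call $t\in(s,T)$ \emph{regular} if it is a.s.\ a left Lebesgue point of $r\mapsto(b_r(\alpha_r),l_r(\alpha_r),\eta_r)$. By Fubini's theorem almost every $t$ is regular. For such $t$, the variables $e_t(a)$, $\lambda_t(a)$ and $\eta_t$ are $\F_{t-}$-measurable.

\emph{Step 1: a spike variation.} We show that, for regular $t$ and $a\in\Lambda$,
\begin{equation}\label{eq:spike}
\E_k\Gamma^k_t(a)-Q^k_t(a)+\eta_t\longrightarrow0\quad\text{a.s.}
\end{equation}
Let $\eps=\eps_k$ and $Z=X^{t-\eps,X_{t-\eps},a}$. By the definitions of $Q$ and $\eta$,
\[
\eps Q_t^k(a)-\E_k\int_{t-\eps}^t\eta_r\ud r=\E_k\Big[V(t,Z_t)-V(t,X_t)+\int_{t-\eps}^t\big(l(r,Z_r,a)-l_r(\alpha_r)\big)\ud r\Big].
\]
Compare $Z$ with $X$ by Lemma \ref{lm:comp}, where $c_r=e_r(a)$ and $d\le C\eps(1+|X_{t-\eps}|)$. This gives
\[
\big|Q^k_t(a)-\E_k\eta_t-\E_k\Gamma_t^k(a)\big|\le C\,\E_k\rho_k+C\eps^\nu(1+|X_{t-\eps}|),
\]
where
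\[
\rho_k=\frac1\eps\int_{t-\eps}^t\big(|S(t-r)e_r(a)-e_t(a)|+|\lambda_r(a)-\lambda_t(a)|+|\eta_r-\eta_t|\big)\ud r .
\]
Since $t$ is regular, $\rho_k\to0$ a.s. Also $\rho_k\le C(1+\sup_r|X_r|)$. Now \eqref{eq:spike} follows from (F2).

\emph{Step 2: a law of large numbers across scales.} Fix $e\in D(A)$; in this step constants may depend on $e$. Let $j\ge k$, $u=\eps_j$ and $Z=X^{t-u,X_{t-u}+\eps_ke,\alpha}$. Lemma \ref{lm:comp} and the bound $|S(u)e-e|\le Cu$ give $\E_j|Z_t-X_t-\eps_ke|\le C\eps_ku^\nu$. The running costs of $Z$ and $X$ over $[t-u,t]$ differ in conditional mean by at most $C\eps_ku$. Hence
\begin{equation}\label{eq:incr}
\Big|\E_j\Delta^k_t(e)-\Delta^k_{t-u}(e)-\frac{\E_j[N^Z_t-N^Z_{t-u}]-\E_j[N_t-N_{t-u}]}{\eps_k}\Big|\le Cu^\nu .
\end{equation}
By \eqref{eq:sub} it follows that $|\E_j\Delta^k_t(e)-\Delta^k_{t-u}(e)|\le C(1+|X_{t-u}|)2^{-\nu(j-k)}$. Since $|\Delta^k_t(e)|\le L|e|$, we deduce
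\begin{align*}
\E|\Delta_t^k(e)-\E_j\Delta^k_t(e)|^2&=\E[\Delta^k_t(e)^2]-\E[(\E_j\Delta_t^k(e))^2]\\
&\le\E[\Delta^k_t(e)^2]-\E[\Delta^k_{t-\eps_j}(e)^2]+C2^{-\nu(j-k)}=:w_{k,j}(t).
\end{align*}
Fix $s_1>s$ and $k_0$ with $\eps_{k_0}\le s_1-s$. When we integrate in $t$, the first two terms of $w_{k,j}$ cancel except on two intervals of length at most $\eps_j$. Thus
\[
\int_{s_1}^Tw_{k,j}(t)\ud t\le C2^{-\nu(j-k)},\qquad j\ge k\ge k_0 .
\]
Let $R_k=\Delta^k_t(e)-\E_k\Delta^k_t(e)$, which is bounded by $2L|e|$. For $j\ge k$ we have $\E_jR_j=0$, so
\[
|\E[R_kR_j]|=\big|\E[(\Delta^k_t(e)-\E_j\Delta_t^k(e))R_j]\big|\le Cw_{k,j}(t)^{1/2}.
\]
Therefore $\E|\frac1n\sum_{k=k_0}^nR_k|^2$ is bounded by a function of $t$ whose integral over $[s_1,T]$ is at most $C/n$. These bounds are summable along the perfect squares, and the $R_k$ are bounded. So $\frac1n\sum_{k=k_0}^nR_k\to0$ a.s., for a.e.\ $t$.

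For regular $t$, (F2) gives
\begin{equation}\label{eq:random}
\limsup_k|\Gamma^k_t(a)-\E_k\Gamma^k_t(a)-R_k|\le2L|e_t(a)-e|\quad\text{a.s.}
\end{equation}
Let $e$ range over a countable subset of $D(A)$ which is dense in $H$. We conclude that, for a.e.\ $t$, the Ces\`aro means of $\Gamma^k_t(a)-\E_k\Gamma^k_t(a)$ tend to zero a.s.

\emph{Step 3: the inequality.} By Steps 1 and 2, for a.e.\ $(t,\omega)$ and all $i$,
\[
\frac1n\sum_{k=1}^n\Gamma^k_t(a_i)=\frac1n\sum_{k=1}^nQ^k_t(a_i)-\eta_t+o(1).
\]
Taking the lower limit in $n$ and then the infimum in $i$, we get
\[
\mathcal E(t,X_t,\alpha_t)=\eta_t-\mu_t,\qquad\mu_t:=\inf_i\liminf_n\frac1n\sum_{k=1}^nQ^k_t(a_i)\ge0 .
\]

\emph{Step 4: case (a).} Fix $\theta>0$. By Lemma \ref{lm:regret}, the sets
\[
B_i=\{(t,\omega):\limsup\nolimits_kQ_{\eps_k}(t,X_t,a_i)<\theta\}
\]
cover $[s,T)\times\Omega$. A change of variable gives
\[
\E\int_s^T\one_{B_i}(t)(Q^k_t(a_i)-\theta)^+\ud t=\E\int_s^{T-\eps_k}\one_{B_i}(t+\eps_k)\big(Q_{\eps_k}(t,X_t,a_i)-\theta\big)^+\ud t .
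\]
By the continuity of translations in $L^1$ and the bound on $Q$, we may replace $\one_{B_i}(t+\eps_k)$ by $\one_{B_i}(t)$ with a vanishing error. The right-hand side then tends to zero by dominated convergence. Fatou's lemma, applied to the Ces\`aro means, shows that $\mu\le\theta$ a.e.\ on each $B_i$. Hence $\mu=0$ a.e.

\emph{Step 5: case (b).} Let $t$ be a regular time at which $p=\partial_xV(t,X_t)$ exists a.s. Then $|p|\le L$ and $\mathcal E(t,X_t,\alpha_t)=F_{CV}(t,X_t,p;\alpha_t)-F(t,X_t,p)$. Let $\eps=\eps_k$, and let $\alpha^k$ be $\eps^2$-optimal from $(t-\eps,X_{t-\eps})$. Put
\[
z_k=\int_{t-\eps}^tS(t-r)e_r(\alpha^k_r)\ud r,\qquad\text{so that }|z_k|\le C\eps(1+\sup\nolimits_r|X_r|).
\]
Lemma \ref{lm:comp}, followed by differentiability and dominated convergence, gives
\begin{align*}
-\E\int_{t-\eps}^t\eta_r\ud r&\ge\E\Big[V(t,X_t+z_k)-V(t,X_t)+\int_{t-\eps}^t\lambda_r(\alpha^k_r)\ud r\Big]-o(\eps)\\
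&=\E\int_{t-\eps}^t\big(\langle S(t-r)^*p,e_r(\alpha^k_r)\rangle+\lambda_r(\alpha_r^k)\big)\ud r-o(\eps).
\end{align*}
The adjoint semigroup is strongly continuous. So, by Hypothesis \ref{hp:lip}, $\langle S(t-r)^*p,b_r(a)\rangle+l_r(a)$ tends to $F_{CV}(t,X_t,p;a)\ge F(t,X_t,p)$ as $r\uparrow t$, uniformly in $a$. Dividing by $\eps$ and using the regularity of $t$, we obtain $\E\eta_t\le\E\,\mathcal E(t,X_t,\alpha_t)$. Together with Step 3 this gives equality.
\end{proof}

In the optimality criterion the averaging can be dropped. Put
\[
D_-V(t,x;e)=\liminf_{\eps\downarrow0}\frac{V(t,x+\eps e)-V(t,x)}{\eps}.
\]

\begin{Theorem}\label{th:dini}
Let $\Lambda$ be compact. A control $\alpha$ with trajectory $X$ is optimal at $(s,x)$ if and only if, $\ud t\otimes\ud\PP$-a.e.,
\begin{equation}\label{eq:dini}
D_-V\big(t,X_t;b(t,X_t,a)-b(t,X_t,\alpha_t)\big)+l(t,X_t,a)\ge l(t,X_t,\alpha_t)\quad\text{for all }a\in\Lambda .
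\end{equation}
\end{Theorem}
\begin{proof}
Since $\partial V\ge D_-V$, condition \eqref{eq:dini} implies $\mathcal E(t,X_t,\alpha_t)=0$ a.e. Then $\alpha$ is optimal by Theorem \ref{th:main}.

Conversely, let $\alpha$ be optimal, so that $\eta=0$ and $N$ is a martingale. We keep the notation of the previous proof, but with $\eps_k=\varrho^k$ for some $\varrho\in(0,1)$. The proofs of \eqref{eq:spike}, \eqref{eq:incr} and \eqref{eq:random} are unchanged.

Fix $e\in D(A)$ and put $\widetilde\Delta^k_t=\Delta^k_t(e)+L|e|\in[0,2L|e|]$. Since $N^Z$ is a submartingale, \eqref{eq:incr} with $j=k$ gives $\E_k\widetilde\Delta^k_t\ge\widetilde\Delta^k_{t-\eps_k}-C\eps_k^\nu$. Hence
\[
\E R_k^2=\E[(\widetilde\Delta_t^k)^2]-\E[(\E_k\widetilde\Delta^k_t)^2]\le\E[(\widetilde\Delta_t^k)^2]-\E[(\widetilde\Delta^k_{t-\eps_k})^2]+C\eps_k^\nu .
\]
The integral of the right-hand side over $[s_1,T]$ is at most $C\eps_k^\nu$, which is summable. So $R_k\to0$ a.s., for a.e.\ $t$. By \eqref{eq:random}, \eqref{eq:spike} and $Q\ge0$, we get $\liminf_k\Gamma^k_t(a_i)\ge0$ a.e., for every $i$.

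For $\eps\in[\varrho^{k+1},\varrho^k]$, the difference quotients of $V$ in a direction $e$ with steps $\eps$ and $\varrho^k$ differ by at most $2L|e|(1-\varrho)$. Letting $\varrho\uparrow1$ along a sequence proves \eqref{eq:dini} for all $a_i$. By continuity it holds for all $a$.
\end{proof}

\begin{Remark}
The quantity $\partial V(t,x;e)$ is the one-sided directional derivative whenever the latter exists. If $V(t,\cdot)$ is G\^ateaux differentiable at $x$ along a closed subspace containing all differences $b(t,x,a')-b(t,x,a)$, then $\mathcal E=F_{CV}-F$, evaluated at the partial gradient. No continuity of that gradient is needed. If $V(t,\cdot)$ is semiconcave, its directional derivative is $\min_p\langle p,e\rangle$, where $p$ ranges over the spatial superdifferential $D_x^+V(t,x)$. Therefore
\[
\mathcal E(t,x,a)=\sup_{p\in D^+_xV(t,x)}\big[F_{CV}(t,x,p;a)-F(t,x,p)\big].
\]
\end{Remark}

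\section{Examples}\label{sec:ex}

\begin{Example}
Let $U=\R$, $\Lambda=[-1,1]$, $\phi,\psi\in H$, $l=a^2/2$ and
\[
\ud X_t=(AX_t+\alpha_t\phi)\ud t+X_t\ud W_t .
\]
Put $\psi_t=S(T-t)^*\psi$, $c(t)=\langle\phi,\psi_t\rangle$ and $m(t)=\max_{|a|\le1}(|c(t)|a-a^2/2)$. The process $y_t=\langle X_t,\psi_t\rangle$ solves $\ud y_t=c(t)\alpha_t\ud t+y_t\ud W_t$.

For $g(x)=-\langle x,\psi\rangle$, the function $v(t,x)=-\langle x,\psi_t\rangle-\int_t^Tm(r)\ud r$ is a martingale solution, and Theorem \ref{th:ver} applies. If $A$ generates a group and $\psi\notin D(A^*)$, the gradient $-\psi_t$ never belongs to $D(A^*)$. Thus even a linear terminal cost can fall outside the scope of \cite{FR}.

Now let $g(x)=-|\langle x,\psi\rangle|$. Variation of constants gives $\E|y_T|\le|y_s|+\E\int_s^T|c(t)\alpha_t|\ud t$, with equality when $y_s$ and $c\alpha$ have a common constant sign. Hence
\[
V(t,x)=-|\langle x,\psi_t\rangle|-\int_t^Tm(r)\ud r .
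\]
Starting from $x=0$, the control $\alpha=0$ keeps the state at $0$, on the singular set of $V$. It minimizes $F_{CV}$ for the supergradient $p=0$, but it is not optimal unless $c$ vanishes on $[s,T]$. One finds $\mathcal E(t,0,0)=m(t)$, so \eqref{eq:main} returns its exact loss $\int_s^Tm(t)\ud t$.
\end{Example}

\begin{Example}
The following problems show that four of our hypotheses cannot be omitted. In all of them $T=1$, $A=0$, $b_0=0$, $\sigma=0$, $G=I$, $b(t,x,a)=a$ and $(s,x)=(0,0)$. In the first three, $H=\R$.
\begin{itemize}
\item[(i)] \emph{Continuity of $F(\cdot,\cdot,\nabla^Gv)$ in Theorem \ref{th:ver}(i).} Let $\Lambda=\{0,1\}$, $g=0$ and $l=-\one_{\{x=t\}}$. The function $v=0$ satisfies the mild form of \eqref{eq:HJB}, because $l$ has integral zero along constant paths. Yet $V(0,0)=-1<v(0,0)$.

\item[(ii)] \emph{Upper semicontinuity of $l$ in Theorem \ref{th:ver}(ii).} Let $\Lambda=\{-1,1\}$, $g=0$ and $l=\one_{\{ax>0\}}$. Then $v=0$ is a classical solution. Along any trajectory, $X_t\ne0$ and $\frac{\ud}{\ud t}|X_t|=2l-1$ for a.e.\ $t$. So $V(0,0)\ge1/2$.

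\item[(iii)] \emph{Lipschitz continuity in Theorems \ref{th:main} and \ref{th:dini}.} Let $\Lambda=\{0,1\}$ and $l=0$. Let $g$ be a Cantor function on $[0,1]$, extended by constants; it can be chosen with any H\"older exponent below $1$. Then $V(t,\cdot)=g$. Along $\alpha=1$ we have $\partial_xV=0$ for a.e.\ $t$, so $\mathcal E=0$ and \eqref{eq:dini} holds. But the cost of $\alpha$ is $1>V(0,0)=0$.

\item[(iv)] \emph{Compactness of $\Lambda$ in Theorems \ref{th:main}(a) and \ref{th:dini}.} Let $H=\ell^2$, let $\Lambda$ be its closed unit ball, and let $l=0$ and $g(x)=\inf_n(1/n-x_n)$. Then $V(t,x)=g(x)-(1-t)$. For each $e\in H$,
\[
g(\eps e)/\eps=\inf_n\big(1/(n\eps)-e_n\big)\longrightarrow0\qquad\text{as }\eps\downarrow0 .
\]
So $V(t,\cdot)$ has G\^ateaux derivative zero at $0$, and $\alpha=0$ satisfies \eqref{eq:dini}. Its cost is $0>V(0,0)=-1$. This also shows that Fr\'echet differentiability cannot be weakened to G\^ateaux differentiability in Theorem \ref{th:main}(b).
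\end{itemize}
\end{Example}

\end{document}
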